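\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\nod}{\mathcal N}
\newcommand{\cns}{c_{\mathrm{NS}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{Area}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting the components of random lemniscates]{A short proof of the
asymptotic law for the expected number of components of random lemniscates}
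\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15, 14P05; secondary 60G60, 60G15}

\begin{abstract}
Kabluchko and Wigman proved that a random rational lemniscate of degree $n$, in
the model of Lerario and Lundberg, has on average $(\pi\cns+o(1))n$ connected
components, where $\cns>0$ is the density of components of a limiting planar
lemniscate. We give a short, self-contained proof. The expected number of
components is exactly $n\,\E[W/L_n]$, where $W$ is an integrable random variable
that does not depend on $n$, and $L_n\ge\pi$ is a weighted length of a single
curve. The theorem follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random lemniscates}

Throughout, $\xi_k,\eta_k$ ($k\ge0$) are independent complex random variables
with density $\pi^{-1}\eee^{-|z|^2}$. Put
\[
p_n(z)=\sum_{k=0}^n\xi_k\sqrt{\binom nk}\,z^k,\qquad
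q_n(z)=\sum_{k=0}^n\eta_k\sqrt{\binom nk}\,z^k .
\]
The \emph{random lemniscate} of Lerario and Lundberg~\cite{LL} is the subset
\[
\Gamma_n=\{z\in\Chat\colon |p_n(z)/q_n(z)|=1\}
\]
of the Riemann sphere $\Chat=\C\cup\{\infty\}$. We write $\nod(\Gamma_n)$ for the
number of its connected components. Its planar counterpart is
\[
\Gamma=\{z\in\C\colon|G_1(z)/G_2(z)|=1\},\qquad
G_1(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}},\quad
G_2(z)=\sum_{k\ge0}\eta_k\frac{z^k}{\sqrt{k!}},
\]
and $\nod(\Gamma;R)$ is the number of components of $\Gamma$ contained in the
disc $D_R=\{|z|<R\}$.

\subsection{Background and statement of the main result}

For zero sets of Gaussian fields, asymptotic laws for the number of components
go back to Nazarov and Sodin~\cite{NS09,NS16}; see~\cite{SW} for refinements.
Lemniscates fall outside that theory, since $|p_n|^2-|q_n|^2$ is not Gaussian.
Lerario and Lundberg~\cite{LL} showed that $\E[\nod(\Gamma_n)]$ has order $n$,
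and Kabluchko and Wigman~\cite{KW} found its asymptotics. (Polynomial
lemniscates, a different model, are counted in~\cite{LR,GRS}.) Our purpose is to
give a simpler proof of the main theorem of~\cite{KW}, including the
identification of the constant.

\begin{theorem}[Kabluchko--Wigman]\label{thm:main}
The limit
\begin{equation}\label{eq:plane}
\cns=\lim_{R\to\infty}\frac{\E[\nod(\Gamma;R)]}{\pi R^2}
\end{equation}
exists and satisfies $0<\cns\le1/\pi$, and
\begin{equation}\label{eq:sphere}
\lim_{n\to\infty}\frac{\E[\nod(\Gamma_n)]}{n}=\pi\cns .
\end{equation}
\end{theorem}

The proof in~\cite{KW}, the only earlier one we know of, adapts the
Nazarov--Sodin scheme. It combines a superadditive ergodic theorem, a functional
limit theorem, an integral-geometric sandwich, the Kac--Rice value of the expected
length, and a bound for small nodal domains obtained from negative moments of the
field and its gradient. We use none of these. The ergodic argument of~\cite{KW}
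also gives an almost sure version of~\eqref{eq:plane}, a separate result which we
neither use nor reprove.

Our starting point is a familiar one: clusters can be counted by averaging the
reciprocal size of the cluster at a fixed point. This is the formula for the
number of clusters per vertex in percolation~\cite[Chapter~4]{Gr}, and Nazarov and
Sodin remark~\cite[\S1.1.3]{NS16} that their constant is the expected reciprocal
volume of the nodal domain at the origin. We add two things. We embed the
lemniscate in a family of identically distributed curves that sweeps out the
sphere, so that a fixed point lies on one of them. And we measure the size of a
curve in a way that makes the reciprocal size both bounded and continuous.

The other ingredients are known, and are reproved in a few lines each. The
symmetries in Lemma~\ref{lem:inv} are from~\cite{LL,KW}, and the bound
$\nod(\Gamma_n)\le n$ is in~\cite{LL}. Positivity of $\cns$ comes from the barrier
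method of~\cite{NS09}, as it does in~\cite{LL,KW}. Coupling all degrees through
their coefficients is a standard device; cf.~\cite{LS} for real polynomials.

\subsection{Outline of the paper}

We now fix notation and state the two propositions on which the proof rests.

\subsubsection{The rescaled functions}
We treat $n\in\N$ and $n=\infty$ together. Let
\[
P_n(z)=p_n(z/\sqrt n),\quad Q_n(z)=q_n(z/\sqrt n),\quad
P_\infty=G_1,\quad Q_\infty=G_2,\quad f_n=P_n/Q_n .
\]
We regard $f_n$ as a map $X_n\to\Chat$, where $X_n$ is the sphere $\Chat$ with the
round metric $\dd s=|\dd z|/(1+|z|^2/n)$, of total area $\pi n$, and $X_\infty$ is
the Euclidean plane. We write $\dd A$ for the area element of $X_n$, and
$|Df_n|=(1+|z|^2/n)|f_n'|$ for the size of the derivative in this metric. The set
$\{|f_n|=1\}$ is a dilate of $\Gamma_n$ if $n<\infty$, and is $\Gamma$ if
$n=\infty$.

\subsubsection{The curve through a point}
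For $\theta\in\R/\pi\Z$ consider the great circle
$C_\theta=\eee^{i\theta}\R\cup\{\infty\}$. We shall see that each of the sets
\[
Z_n(\theta)=f_n^{-1}(C_\theta)
\]
has the same law as $\{|f_n|=1\}$. Call $\theta$ \emph{regular} if $C_\theta$
contains no critical value of $f_n$. Call a point $z\in X_n$ \emph{good} if
$f_n(z)\ne0,\infty$ and $\arg f_n(z)$ is regular, and in that case let
$\gamma_n(z)$ be the component of $Z_n(\arg f_n(z))$ that contains $z$. The origin
is almost surely good (Lemma~\ref{lem:reg}).

\subsubsection{The weighted length}
For a curve $\gamma\subset X_n$ put
\[
L(\gamma)=\int_\gamma w_n\,\dd s,\qquad w_n=1+\frac{|Df_n|}{1+|f_n|^2},
\qquad\text{and let}\quad L_n=L(\gamma_n(0)).
\]
Thus $L(\gamma)$ is the length of $\gamma$ plus the spherical length of its image,
counted with multiplicity. The first term makes $1/L$ vanish on unbounded
components. The second gives $L\ge\pi$ on closed components, however small they
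are (Lemma~\ref{lem:loops}), and this replaces the small domain estimates.

Finally, let $W_n=w_n|Df_n|/|f_n|$. Since $P_n(z)=\xi_0+\xi_1z+\cdots$ and
$Q_n(z)=\eta_0+\eta_1z+\cdots$ for every $n\le\infty$, the value of $W_n$ at the
origin does not depend on $n$:
\begin{equation}\label{eq:W}
W:=W_n(0)=\frac{|\Delta|}{|\xi_0\eta_0|}
\left(1+\frac{|\Delta|}{|\xi_0|^2+|\eta_0|^2}\right),
\qquad \Delta=\xi_1\eta_0-\xi_0\eta_1 .
\end{equation}

\begin{proposition}\label{prop:count}
For all $n\in\N$ and $R>0$,
\begin{equation}\label{eq:count-sphere}
\frac{\E[\nod(\Gamma_n)]}{n}=\E\left[\frac W{L_n}\right]\le1
\end{equation}
and
\begin{equation}\label{eq:count-plane}
\frac{\E[\nod(\Gamma;R)]}{R^2}=\E\left[\frac W{L_\infty}\,V_R\right],\qquad
V_R=\frac{\area\{z\in\C\colon z+\gamma_\infty(0)\subset D_R\}}{\pi R^2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:conv}
Almost surely, $L_n\to L_\infty$ in $[\pi,\infty]$ as $n\to\infty$.
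\end{proposition}

Section~\ref{sec:prop} contains the three lemmas mentioned above.
Theorem~\ref{thm:main} is deduced from the propositions in
Section~\ref{sec:main}, and the propositions are proved in
Section~\ref{sec:curve}.

\section{Properties of the random meromorphic functions}\label{sec:prop}

In this section $n\in\N\cup\{\infty\}$ is fixed.

\subsection{Invariance}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item The law of $f_n$ is invariant under rotations of $X_n$ if $n<\infty$, and
under translations if $n=\infty$.
\item For every $\theta$, the set $Z_n(\theta)$ has the same law as $\{|f_n|=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $p_n$ and $G_1$ have covariances $(1+z\bar v)^n$ and
$\eee^{z\bar v}$. For $|\lambda|^2+|\mu|^2=1$ and $b\in\C$, the centred complex
Gaussian functions
\[
(\bar\lambda-\bar\mu z)^n\,
p_n\!\left(\frac{\lambda z+\mu}{\bar\lambda-\bar\mu z}\right)
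\qquad\text{and}\qquad \eee^{-\bar bz-|b|^2/2}\,G_1(z+b)
\]
have these same covariances, hence the laws of $p_n$ and $G_1$. The same is true
for the independent copies $q_n$ and $G_2$, and the prefactors cancel in the
quotients.

(2) The M\"obius map $M(\zeta)=i\eee^{i\theta}(\zeta+1)/(\zeta-1)$ takes the unit
circle onto $C_\theta$, so $\{|f_n|=1\}=(M\circ f_n)^{-1}(C_\theta)$. Now
$M\circ f_n$ is the quotient of $i\eee^{i\theta}(P_n+Q_n)/\sqrt2$ and
$(P_n-Q_n)/\sqrt2$. This pair is a unitary transform of $(P_n,Q_n)$, and so has
the same law.
\end{proof}

\subsection{Regular curves}

\begin{lemma}\label{lem:reg}
Almost surely, $P_n$ and $Q_n$ have no common zero, all but countably many
$\theta$ are regular, almost every point of $X_n$ is good, and the origin is good.
\end{lemma}

\begin{proof}
Write $P_n=\xi_0+B$. If $P_n$ has a multiple zero, or a zero in common with $Q_n$,
then $-\xi_0\in B(\{B'Q_n=0\})$. This set is a.s.\ countable and is independent of
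$\xi_0$, so the event has probability zero. Likewise, the zeros of $Q_n$ are a.s.\
simple. For $n<\infty$ we also have $f_n(\infty)=\xi_n/\eta_n\ne0,\infty$ a.s.
Hence $0$ and $\infty$ are not critical values. As $\Delta\neq0$ a.s., $f_n$ is
non-constant and has countably many critical values, and each of them lies on just
one $C_\theta$.

The points that are not good therefore lie on countably many sets $Z_n(\theta)$,
each of area zero. By Fubini's theorem, $\P[z\text{ is good}]=1$ for almost every
$z$. By Lemma~\ref{lem:inv}(1), this probability does not depend on $z$.
\end{proof}

For regular $\theta$, the set $Z_n(\theta)$ is a smooth one-dimensional
submanifold of $X_n$ and a closed subset. Each of its components is therefore
either a smooth Jordan curve, which we call a \emph{loop}, or an unbounded curve.
The latter is possible only if $n=\infty$.

\begin{lemma}\label{lem:loops}
Let $\theta$ be regular and let $\gamma$ be a component of $Z_n(\theta)$. If
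$\gamma$ is unbounded, then $L(\gamma)=\infty$. If $\gamma$ is a loop, then it
contains a zero of $f_n$, and $\pi\le L(\gamma)<\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $w_n\ge1$. If $\gamma$ is a loop, then
$L(\gamma)<\infty$, as $w_n$ is continuous on $X_n$. The map
$f_n\colon\gamma\to C_\theta$ is a local diffeomorphism, so its image is open and
compact, hence all of $C_\theta$. Thus $0\in f_n(\gamma)$, and
\[
L(\gamma)\ge\int_{C_\theta}\frac{|\dd\zeta|}{1+|\zeta|^2}=\pi.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The two limits}
Given $\xi_0$ and $\eta_0$, the conditional second moment of $|\Delta|$ is
$|\xi_0|^2+|\eta_0|^2$, so its conditional mean is at most $|\xi_0|+|\eta_0|$.
Since $\E[1/|\xi_0|]=\sqrt\pi$, formula~\eqref{eq:W} gives
\[
\E[W]\le\E\left[\frac{1+|\xi_0|+|\eta_0|}{|\xi_0\eta_0|}\right]<\infty .
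\]
By Lemma~\ref{lem:loops}, $W/L_n\le W/\pi$ for all $n\le\infty$. Dominated
convergence, Proposition~\ref{prop:conv} and~\eqref{eq:count-sphere} now yield
\[
\lim_{n\to\infty}\frac{\E[\nod(\Gamma_n)]}{n}
=\E\left[\frac W{L_\infty}\right]\le1 .
\]
Next, $0\le V_R\le1$, because $0\in\gamma_\infty(0)$. If $L_\infty<\infty$, then
$\gamma_\infty(0)$ is bounded, and $V_R\to1$ as $R\to\infty$. By dominated
convergence and~\eqref{eq:count-plane},
\[
\lim_{R\to\infty}\frac{\E[\nod(\Gamma;R)]}{R^2}=\E\left[\frac W{L_\infty}\right].
\]
This proves~\eqref{eq:plane} and~\eqref{eq:sphere}, with
\[
\cns=\frac1\pi\,\E\left[\frac W{L_\infty}\right]\le\frac1\pi .
\]

\subsection{Positivity of the constant}
Consider the event that
\[
|\xi_0|<|\eta_0|\qquad\text{and}\qquad
|\xi_1|>\sum_{k\ne1}\frac{|\xi_k|}{\sqrt{k!}}
+\sum_{k\ge0}\frac{|\eta_k|}{\sqrt{k!}} .
\]
It has positive probability, since the sums are a.s.\ finite, while $\xi_1$ is
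unbounded and independent of the other coefficients. On this event
$|f_\infty(0)|<1$, and $|f_\infty|>1$ on the unit circle. So $\Gamma$ meets $D_1$
but not its boundary, and $\nod(\Gamma;1)\ge1$. By~\eqref{eq:count-plane} and
$V_1\le1$, we get $\pi\cns\ge\E[\nod(\Gamma;1)]>0$. This proves
Theorem~\ref{thm:main}, given the two propositions.\qed

\section{Proof of Propositions \ref{prop:count} and \ref{prop:conv}:
following one component}\label{sec:curve}

\subsection{The counting formula: proof of Proposition~\ref{prop:count}}
Let $U=X_n$ if $n<\infty$, and $U=D_R$ if $n=\infty$. Let $N(\theta)$ be the
number of components of $Z_n(\theta)$ contained in $U$. Away from the zeros and
poles of $f_n$, the function $\phi=\arg f_n\in\R/\pi\Z$ is smooth, with
$|\nabla\phi|=|Df_n|/|f_n|$. For Borel functions $h\ge0$, the coarea formula
states that
\begin{equation}\label{eq:coarea}
\int_0^\pi\left(\int_{Z_n(\theta)}h\,\dd s\right)\dd\theta
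=\int_{X_n}h\,\frac{|Df_n|}{|f_n|}\,\dd A .
\end{equation}
(Off the countable set of zeros, poles and critical points, this is Fubini's
theorem in the local coordinate $\log f_n$.) We apply it to\footnote{The argument
of Section~\ref{sec:conv} also shows that, on the Borel set where $z$ is good,
$L(\gamma_n(z))$ is continuous in $(z,P_n,Q_n)$, and that $\gamma_n(z)\subset U$ is
an open condition. This gives the joint measurability used here.}
\[
h(z)=\frac{w_n(z)}{L(\gamma_n(z))}\,\mathbf 1\{\gamma_n(z)\subset U\}
\]
for good $z$, with $h=0$ elsewhere. Let $\theta$ be regular. All points of
$Z_n(\theta)$ other than the zeros and poles are good. By the definition of $L$,
the integral of $h$ over a component of $Z_n(\theta)$ is $1$ if the component lies
in $U$ (it is then a loop), and $0$ otherwise. So the inner integral
in~\eqref{eq:coarea} equals $N(\theta)$. Taking expectations and using
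Lemma~\ref{lem:reg}, we obtain
\begin{equation}\label{eq:master}
\int_0^\pi\E[N(\theta)]\,\dd\theta
=\int_{X_n}\E\left[\frac{W_n(z)}{L(\gamma_n(z))}\,
\mathbf 1\{\gamma_n(z)\subset U\}\right]\dd A(z).
\end{equation}

Suppose that $n<\infty$. By Lemma~\ref{lem:inv}(2), the left-hand side is
$\pi\E[\nod(\Gamma_n)]$. By Lemma~\ref{lem:inv}(1), the right-hand side is
$\area(X_n)\,\E[W/L_n]=\pi n\,\E[W/L_n]$. Moreover, $f_n$ has $n$ zeros, so
$N(\theta)\le n$ for regular $\theta$ by Lemma~\ref{lem:loops}, and both sides are
at most $\pi n$. This is~\eqref{eq:count-sphere}.

Suppose that $n=\infty$. Then the left-hand side of~\eqref{eq:master} is
$\pi\E[\nod(\Gamma;R)]$. By translation invariance, the right-hand side is
\[
\int_\C\E\left[\frac W{L_\infty}\,
\mathbf 1\{z+\gamma_\infty(0)\subset D_R\}\right]\dd A(z)
=\pi R^2\,\E\left[\frac W{L_\infty}\,V_R\right].
\]
This is~\eqref{eq:count-plane}.\qed

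\subsection{Convergence of the length: proof of Proposition~\ref{prop:conv}}
\label{sec:conv}
The coefficients $\binom nkn^{-k}$ are at most $1/k!$ and tend to $1/k!$, and
a.s.\ $\sum_k(|\xi_k|+|\eta_k|)r^k/\sqrt{k!}<\infty$ for all $r>0$. Hence a.s.\
$P_n\to P_\infty$ and $Q_n\to Q_\infty$ locally uniformly, together with their
derivatives. Fix an outcome for which this holds, and for which the conclusions of
Lemma~\ref{lem:reg} hold for all $n\le\infty$. The angle
$\theta=\arg f_n(0)=\arg(\xi_0/\eta_0)$ is the same for all $n$. In $\C$, the set
$Z_n(\theta)$ is the zero set of
\[
u_n=\Im\bigl(\eee^{-i\theta}P_n\overline{Q_n}\bigr)
=|Q_n|^2\,\Im\bigl(\eee^{-i\theta}f_n\bigr)
=-|P_n|^2\,\Im\bigl(\eee^{i\theta}/f_n\bigr).
\]
Since $\theta$ is regular, the last two expressions show that
$\nabla u_\infty\ne0$ on $Z_\infty(\theta)$. Also $u_n\to u_\infty$ in
$C^1_{\rm loc}$, and $w_n\,\dd s=\rho_n\,|\dd z|$, where
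\[
\rho_n=\frac1{1+|z|^2/n}+\frac{|P_n'Q_n-P_nQ_n'|}{|P_n|^2+|Q_n|^2}
\longrightarrow\rho_\infty\quad\text{locally uniformly}.
\]

Let $K=\gamma_\infty(0)$ if this is a loop. Otherwise, let $K$ be any compact arc
of $\gamma_\infty(0)$ containing $0$. Put $\nu=\nabla u_\infty/|\nabla u_\infty|$
on $K$. For small $\eps>0$, the map $(x,t)\mapsto x+t\nu(x)$ defines coordinates
on a tube $K\times[-\eps,\eps]$, in which
\[
\partial_tu_\infty>0,\qquad u_\infty(x,-\eps)<0<u_\infty(x,\eps).
\]
For large $n$, these inequalities hold for $u_n$ too. The zero set of $u_n$ in the
tube is then a graph $K_n=\{t=t_n(x)\}$ over $K$, which is smooth by the implicit
function theorem. As $u_\infty$ and $\partial_xu_\infty$ vanish at $t=0$, both
$t_n$ and $t_n'=-\partial_xu_n/\partial_tu_n$ tend to $0$ uniformly. Therefore
\begin{equation}\label{eq:arcs}
\int_{K_n}\rho_n\,|\dd z|\longrightarrow\int_K\rho_\infty\,|\dd z| .
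\end{equation}
Since $u_n(0)=0$, the connected set $K_n$ contains the origin, and so
$K_n\subset\gamma_n(0)$.

If $\gamma_\infty(0)$ is a loop, then $K_n$ is a Jordan curve inside the loop
$\gamma_n(0)$, hence equal to it, and~\eqref{eq:arcs} says that $L_n\to L_\infty$.
If $\gamma_\infty(0)$ is unbounded, then~\eqref{eq:arcs} shows that $\liminf L_n$
is at least the length of $K$, which can be taken arbitrarily large. Thus
$L_n\to\infty=L_\infty$.\qed

\end{document}
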